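\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Spec}{Spec}

\title{Higher Hodge-to-de Rham differentials\\ from supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

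\begin{document}

\maketitle

\begin{abstract}
Cheng recently proved that, in positive characteristic, every differential of the
Hodge-to-de Rham spectral sequence that does not vanish for trivial reasons is non-zero
on some smooth projective variety. We give a short proof that uses no stacks, finite group
schemes or derived de Rham cohomology. Starting from a product of elliptic curves, we kill
the top cohomology of the structure sheaf by a morphism that has a section over a
thickened theta divisor. The vanishing forces a differential, and the section
determines its page.
\end{abstract}

\section{Introduction}

\subsection{Background and the main result}

A smooth proper variety $X$ over a field $k$ has a Hodge-to-de Rham spectral sequence
\[
E_1^{i,j}=H^j(X,\Omega^i_{X})\Longrightarrow H^{i+j}_{\dR}(X/k),
\qquad d_n\colon E_n^{i,j}\longrightarrow E_n^{i+n,j-n+1}.
\]
In characteristic zero all its differentials vanish, by Hodge theory. For compact complex
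manifolds that are not K\"ahler, Bigalke--Rollenske \cite{BR14} showed that the analogous
spectral sequence can have non-zero differentials on arbitrarily late pages.

In characteristic $p>0$, Mumford \cite{Mum61} found a surface with $d_1\neq0$.
Deligne--Illusie \cite{DI87} proved degeneration for varieties of dimension at most $p$
over a perfect field $k$ that lift to $W_2(k)$. Petrov \cite{MO} asked whether, in general,
non-zero differentials occur on every page. Cheng \cite{Che26} answered this question in
the following sharp form.

\begin{theorem}[Cheng; see Corollary~\ref{cor:main}]\label{thm:main}
Let $k$ be a field of characteristic $p>0$. Let $n\geq1$, $i\geq0$ and $j\geq n-1$ be
integers with $(i,j)\neq(0,0)$. Then some smooth projective variety $X$ over $k$ carries a
class $\beta\in H^j(X,\Omega^i_X)$ such that $d_r(\beta)=0$ for $1\leq r<n$, while
$d_n(\beta)\in E_n^{i+n,j-n+1}$ is non-zero.
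\end{theorem}

Cheng assumes that $k$ is perfect; both versions reduce to $k=\mathbb F_p$. The proof in
\cite{Che26} constructs non-commutative finite group schemes $G_n$ and computes
differentials for $BG_n$ with divided power de Rham complexes. It then shows that $d_n\neq0$
by analyzing torus weights in Hodge cohomology, and passes to varieties by the
approximation theorem of Antieau--Bhatt--Mathew \cite{ABM21}. The purpose of this paper is
to give a proof that needs none of these steps.

\subsection{Outline of the proof}

The essential case is $(i,j)=(0,n-1)$ with $n\geq2$. Let $A$ be a product of $n$
supersingular elliptic curves. The $p$-th power map $\cO_A\to\Omega_A^\bullet$ sends a
generator $e$ of $H^n(A,\cO)$ to the de Rham class of a non-zero global $n$-form $\omega$.
If $g\colon X\to A$ is a morphism with $g^*e=0$, then $g^*\omega$ vanishes in de Rham
cohomology. Hence it vanishes in $E_{n+1}^{n,0}(X)$, and we have to prevent it from
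vanishing in $E_n^{n,0}(X)$.

Let $Z\subset A$ be $p$ times the product theta divisor. The K\"unneth formula shows that
$\omega|_Z$ is still non-zero on the $E_n$-page for $Z$. It is therefore enough that $g$
have a section over $Z$. We obtain a smooth projective $X$ with both properties as a finite
cover of $A\times\mathbb P^{n-1}$, using Serre vanishing and a Bertini argument
(Theorem~\ref{thm:cover}).

\subsection{The idea and its sources}

The following non-projective example shows the mechanism. It is not used in the proof.

\begin{example}
With $A$ as above, let $U=A\setminus\{0\}$. Since $H^n(U,\cO)=0$, the class of $\omega$
vanishes in $H^n_{\dR}(U)$. On the other hand, the local cohomology of a vector bundle at
$0$ is concentrated in degree $n$, so $H^n(A,\Omega^{\geq1})$ injects into
$H^n(U,\Omega^{\geq1})$. Thus the differential that kills $\omega$ on $U$ must start in the
column $i=0$, and it is $d_n$.
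\end{example}

We use $Z$ as a projective substitute for $U$: a suitable translate of $Z$ lies in $U$.

Several ingredients have precedents. The target of $d_n$ is a product of $n$ global
$1$-forms in Cheng's examples too, and our passage from $i=0$ to $i>0$ by multiplying with
elliptic curves is taken from \cite{Che26}. Killing coherent cohomology by finite covers
defined by Frobenius equations is due to Hochster--Huneke \cite{HH92}, Huneke--Lyubeznik
\cite{HL07} and Bhatt \cite{Bha12}. Adding terms of lower degree to such equations, in order
to make them separable, appears in Mumford \cite{Mum61} and in Sannai--Singh \cite{SS12}.
Our Bertini lemma is a variant for vector bundles of the dimension count of Kleiman--Altman
\cite{KA79}. We need a cover that is smooth and also has a prescribed section, and we
construct it from scratch.

\section*{Notation and conventions}

\begin{enumerate}
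\item Varieties are geometrically integral. The ground field is $k=\overline{\mathbb F}_p$
until Corollary~\ref{cor:main}. The letter $q$ denotes a power of $p$.
\item For a $k$-scheme $X$ of finite type, possibly non-reduced, $\Omega_X^\bullet$ is the
usual complex of K\"ahler forms. Its stupid truncations are $\Omega_X^{\geq a}$ and
$\Omega_X^{[a,b]}=\Omega_X^{\geq a}/\Omega_X^{\geq b+1}$, and $\Fil^aH^m_{\dR}(X)$ is the
image of $H^m(X,\Omega^{\geq a})$. We write $\edim X$ for the largest dimension of a Zariski
tangent space of $X$ at a closed point.
\item For a vector bundle $Q$, we write $Q^{(q)}$ for its pullback by the absolute $q$-th
power Frobenius, and $v\mapsto v^{(q)}$ for the natural additive map $Q\to Q^{(q)}$. In a
local basis, this map raises each coordinate to the $q$-th power.
\item For an ideal sheaf $J\subseteq\cO_X$, the $p$-th power map induces an endomorphism $F$
of $H^*(X,J)$. It also defines a map of sheaves of differential graded rings
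$\cO_X\to\Omega_X^\bullet$. The induced map
$\varphi\colon H^*(X,\cO)\to H^*_{\dR}(X)$ respects cup products and pullbacks.
\end{enumerate}

\section*{Preliminaries on the spectral sequence}

We use two standard facts.

\begin{enumerate}
\item[(S1)] Let $\partial\colon H^j(X,\Omega^i)\to H^{i+j+1}(X,\Omega^{\geq i+1})$ be the
connecting map. The differentials $d_1,\dots,d_r$ all vanish on $\beta\in H^j(X,\Omega^i)$
if and only if $\beta$ lifts to $H^{i+j}(X,\Omega^{[i,i+r]})$, that is, if and only if
$\partial\beta$ maps to zero in $H^{i+j+1}(X,\Omega^{[i+1,i+r]})$.
\item[(S2)] For smooth projective varieties $X$ and $X'$, the K\"unneth isomorphism respects
Hodge filtrations and gives $E_r(X\times X')\simeq E_r(X)\otimes E_r(X')$ for all $r\geq 1$,
with $d_r$ obeying the Leibniz rule.
\end{enumerate}

\section{Smooth finite covers with a prescribed section}

This section proves the following statement about coherent cohomology.

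\begin{theorem}\label{thm:cover}
Let $Y$ be a smooth projective variety, and let $Z\subset Y$ be a non-empty connected closed
subscheme with ideal sheaf $J$, such that $\dim Z+\edim Z\leq\dim Y$. Let $m\geq2$, and let
$e\in H^m(Y,\cO)$ be the image of a class $\widetilde e\in H^m(Y,J)$ that is killed by a
power of $F$. Then there are a smooth projective variety $X$ and a finite morphism
$f\colon X\to Y$ such that $f^*e=0$ and the inclusion $Z\hookrightarrow Y$ lifts to $X$.
\end{theorem}

\subsection{Two lemmas}

Fix a very ample line bundle $\cO(1)$ on $Y$. We first trade $\widetilde e$ for a class of
degree one with coefficients in a positive vector bundle. This is where $m\geq2$ is used.

\begin{lemma}\label{lem:shift}
In the situation of Theorem~\ref{thm:cover}, there are a vector bundle $Q\neq0$ on $Y$ and a
class $c\in H^1(Y,JQ)$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] The bundle $Q(-1)$ is globally generated.
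\item[\textup{(2)}] We have $c^{(q)}=0$ in $H^1(Y,JQ^{(q)})$ for all large $q$.
\item[\textup{(3)}] If $f\colon X\to Y$ is a morphism and $c$ maps to zero in
$H^1(X,f^*Q)$, then $f^*e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre vanishing, there is $l_*\geq1$ such that $H^b(Y,J(l))=0$ for all $b>0$ and
$l\geq l_*$. Starting from $Q_0=\cO_Y$, choose exact sequences of non-zero vector bundles
\begin{equation}\label{eq:shift}
0\longrightarrow Q_a\longrightarrow\cO(l_a)^{\oplus r_a}\longrightarrow Q_{a+1}
\longrightarrow0,\qquad l_a\geq l_*,\quad 0\leq a\leq m-2,
\end{equation}
by dualizing surjections $\cO(-l_a)^{\oplus r_a}\to Q_a^\vee$. Put $Q=Q_{m-1}$. Since
$m\geq2$, this is a quotient of a sum of copies of $\cO(l_{m-2})$, which gives (1).

The sequences \eqref{eq:shift} are locally split, so they stay exact after any pullback and
after tensoring with $J$. As $J(ql_a)$ has no higher cohomology, the connecting maps give
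isomorphisms
\[
H^1(Y,JQ^{(q)})\simeq H^2(Y,JQ_{m-2}^{(q)})\simeq\cdots\simeq H^m(Y,J)
\]
for every $q=p^N$ with $N\geq0$. Let $c$ correspond to $\widetilde e$ for $q=1$. By
naturality of $v\mapsto v^{(q)}$, the class $c^{(q)}$ corresponds to $F^N\widetilde e$, which
gives (2). Finally, the connecting maps of the pullbacks of \eqref{eq:shift} send the image
of $c$ in $H^1(X,f^*Q)$ to $f^*e$, which gives (3).
\end{proof}

\begin{lemma}[cf.~\cite{KA79}]\label{lem:bertini}
Let $\cE$ be a vector bundle of rank $r\geq1$ on a smooth variety $T$. Let $Z\subset T$ be a
non-empty closed subscheme with ideal sheaf $I$, such that $\dim Z+\edim Z\leq\dim T-r$. Let
$V\subset H^0(T,I\cE)$ be a finite-dimensional subspace that generates $I\cE$ and surjects
onto $\cE/\fm_t^2\cE$ for every closed point $t\notin Z$. Then for each $s\in H^0(T,I\cE)$
there is $v\in V$ such that the zero scheme of $s+v$ is smooth.
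\end{lemma}

\begin{proof}
Let $B\subset T\times V$ be the closed set of pairs $(t,v)$ such that $s+v$ vanishes at $t$
and its derivative, an element of $\fm_t/\fm_t^2\otimes\cE(t)$, has rank less than $r$. By
the Jacobian criterion, it suffices to show that $\dim B<\dim V$. Recall that for $N\geq r$,
the $N\times r$ matrices of rank less than $r$ have codimension $N-r+1$.

If $t\notin Z$, then $V$ surjects onto $\cE/\fm_t^2\cE$, so the fiber $B_t$ has codimension
$r+(\dim T-r+1)>\dim T$ in $V$. If $t\in Z$, the derivative lies in $N_t\otimes\cE(t)$,
where $N_t=(I+\fm_t^2)/\fm_t^2$ has dimension at least $\dim T-\edim Z\geq r+\dim Z$. Since
$V$ generates $I\cE$, it surjects onto $N_t\otimes\cE(t)$. So $B_t$ has codimension
$\dim N_t-r+1>\dim Z$ in $V$. Hence the parts of $B$ over $T\setminus Z$ and over $Z$ both
have dimension less than $\dim V$.
\end{proof}

\subsection{Construction of the cover}

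\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $Q$ and $c$ as in Lemma~\ref{lem:shift}, and let $r$ be the rank of $Q$. We will find
$X$ inside the $Q$-torsor defined by $c$.

\medskip\noindent\textit{Step 1: the torsor.}
Choose a finite affine open cover $(U_a)$ of $Y$ on which $Q$ and $\cO(1)$ are trivialized,
and represent $c$ by a \v Cech cocycle $(c_{ab})$ with values in $JQ$. Let $T_a$ be the total
space of $Q|_{U_a}$, with tautological section $u_a=(u_{a,1},\dots,u_{a,r})$. Glue the $T_a$
by the rule
\[
u_a-u_b=c_{ab}.
\]
The result is a smooth variety $T$ of dimension $\dim Y+r$ with an affine morphism
$\pi\colon T\to Y$. The gluing rule says that $c$ maps to zero in $H^1(T,\pi^*Q)$, so
$\pi^*e=0$. As the $c_{ab}$ vanish on $Z$, the equations $u_a=0$ define a section of $\pi$
over $Z$. We use it to regard $Z$ as a closed subscheme of $T$, with ideal sheaf $I$.

It now suffices to find a smooth closed subscheme of $T$ that contains $Z$ and is finite
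over $Y$. Its connected component containing $Z$ is then the required variety $X$.

\medskip\noindent\textit{Step 2: the equations.}
The line bundle $L=\pi^*\cO(1)$ is ample, because $\pi$ is affine. Choose $l\geq1$, a
finite-dimensional space $G\subset H^0(T,L^l)$ that defines a locally closed embedding of
$T$ in projective space, and a finite-dimensional space $H\subset H^0(T,IL^l)$ that
generates $IL^l$. On $T_a$, the products $gh$ with $g\in G$ and $h\in H$ are polynomials in
$u_{a,1},\dots,u_{a,r}$ over $\cO(U_a)$. Let $d$ bound their total degrees for all $a$.

Now choose $q>\max(d,2l)$ with $c^{(q)}=0$, and write $c_{ab}^{(q)}=y_a-y_b$ with
$y_a\in H^0(U_a,JQ^{(q)})$. Put $\cE=\pi^*Q^{(q)}$. The sections $u_a^{(q)}-y_a$ agree on
overlaps and vanish on $Z$, so they define $s\in H^0(T,I\cE)$. Let $V\subset H^0(T,I\cE)$ be
spanned by the sections
\[
gh\cdot\pi^*\tau,\qquad g\in G,\quad h\in H,\quad \tau\in H^0\bigl(Y,Q^{(q)}(-2l)\bigr).
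\]
For $v\in V$, let $X_v\subset T$ be the zero scheme of $s+v$. It contains $Z$.

\medskip\noindent\textit{Step 3: every $X_v$ is finite over $Y$.}
On $T_a$, the equations of $X_v$ have the form
\[
u_{a,\nu}^{\,q}=\bigl(\text{a polynomial in $u_{a,1},\dots,u_{a,r}$ of total degree less than $q$}\bigr),
\qquad 1\leq\nu\leq r.
\]
By induction on the total degree, the monomials with all exponents less than $q$ generate
$\cO(X_v\cap T_a)$ as an $\cO(U_a)$-module.

\medskip\noindent\textit{Step 4: some $X_v$ is smooth.}
The bundle $Q^{(q)}(-2l)=(Q(-1))^{(q)}\otimes\cO(q-2l)$ is globally generated, so $V$
generates $I\cE$. Let $t\notin Z$ be a closed point. Some $h\in H$ is non-zero at $t$, some
sections $\tau_1,\dots,\tau_r$ form a basis of $Q^{(q)}(-2l)$ near $\pi(t)$, and $G$
surjects onto $L^l/\fm_t^2L^l$. Hence $V$ surjects onto $\cE/\fm_t^2\cE$. Since
$\dim T-r=\dim Y$, Lemma~\ref{lem:bertini} applies.
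\end{proof}

\section{Examples from products of elliptic curves}

In this section we treat all differentials that start in the column $i=0$. Fix integers
$m\geq2$ and $1\leq n\leq m$.

\begin{construction}
Let $A=C_1\times\cdots\times C_m$, where $C_1,\dots,C_n$ are supersingular elliptic curves
and $C_{n+1},\dots,C_m$ are ordinary ones. Both kinds exist over $\overline{\mathbb F}_p$.
Choose generators $e_a\in H^1(C_a,\cO)$. The product of their pullbacks is a generator $e$
of $H^m(A,\cO)$. Consider the divisors
\[
D=\sum_{a=1}^m\pr_a^{-1}(0),\qquad Z=pD.
\]
The scheme $Z$ is connected, since all its irreducible components contain the origin. It
satisfies $\dim Z=m-1$ and $\edim Z\leq m$.
\end{construction}

\begin{lemma}\label{lem:A}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] The class $\varphi(e)\in H^m_{\dR}(A)$ lies in $\Fil^n$ but not in
$\Fil^{n+1}$.
\item[\textup{(2)}] The restriction map
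$H^m(A,\Omega_A^{[1,n]})\to H^m(Z,\Omega_Z^{[1,n]})$ is injective.
\item[\textup{(3)}] The class $e$ lifts to $H^m(A,\cO(-Z))$, and $F^2=0$ on this group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $p$-th power map identifies $\cO_{C_a}$ with the sheaf
$\mathcal H^0(\Omega^\bullet_{C_a})$, and $H^1$ of this sheaf injects into $H^1_{\dR}(C_a)$.
So $\varphi(e_a)\neq0$. The image of $\varphi(e_a)$ in
$H^1_{\dR}(C_a)/\Fil^1=H^1(C_a,\cO)$ is $F(e_a)$, which vanishes exactly when $C_a$ is
supersingular. Thus $\varphi(e_a)$ has filtration level exactly $1$ for $a\leq n$ and exactly
$0$ for $a>n$. Since $\varphi$ is multiplicative, the claim follows from (S2).

(2) The ideal $\cO(-Z)$ is locally generated by a $p$-th power, whose differential is zero.
Hence the kernel of the surjection $\Omega_A^{[1,n]}\to\Omega_Z^{[1,n]}$ is a complex $K$
with terms $\Omega_A^a(-Z)$, for $1\leq a\leq n$. Each term is a sum of copies of $\cO(-Z)$.
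This is an external product of $m$ line bundles of negative degree on curves, so its
cohomology is concentrated in degree $m$. Therefore $H^{m-a}(A,\Omega_A^a(-Z))=0$ for
$a\geq1$, and $H^m(A,K)=0$.

(3) The class $e$ lifts because $H^m(Z,\cO)=0$. By the K\"unneth formula, the map
$H^m(A,\cO(-D))\to H^m(A,\cO)$ is an isomorphism. Since $F(e_1)=0$, the operator $F$
vanishes on the target, and hence on the source. Now consider
\[
\iota\colon H^m(A,\cO(-Z))\to H^m(A,\cO(-D)),\qquad
\psi\colon H^m(A,\cO(-D))\to H^m(A,\cO(-Z)),
\]
induced by the inclusion and by the $p$-th power map. Both composites are $F$. Thus
$\iota\psi=0$, and on $H^m(A,\cO(-Z))$ we get $F^2=\psi\iota\psi\iota=0$.
\end{proof}

\begin{theorem}\label{thm:column}
For $m\geq2$ and $1\leq n\leq m$, there are a smooth projective variety $X$ and a class
$\alpha\in H^{m-1}(X,\cO)$ with $d_r(\alpha)=0$ for $1\leq r<n$ and $d_n(\alpha)\neq0$.
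\end{theorem}

\begin{proof}
Let $Y=A\times\mathbb P^{m-1}$, and identify $A$ with $A\times\{x\}$ for a closed point $x$.
Then $\dim Z+\edim Z\leq 2m-1=\dim Y$. Let $J$ be the ideal sheaf of $Z$ in $Y$. Restriction
gives $H^*(Y,\cO)\simeq H^*(A,\cO)$. By the five lemma it also gives an isomorphism
$H^m(Y,J)\simeq H^m(A,\cO(-Z))$, which commutes with $F$. By Lemma~\ref{lem:A}(3), we may
therefore apply Theorem~\ref{thm:cover} to the pullback of $e$ to $Y$. Composing with the
projection $Y\to A$, we obtain a smooth projective variety $X$ and morphisms
\[
Z\xrightarrow{\ \sigma\ }X\xrightarrow{\ g\ }A
\]
such that $g\sigma$ is the inclusion and $g^*e=0$.

By Lemma~\ref{lem:A}(1), the class $\varphi(e)$ has a lift $\xi\in H^m(A,\Omega^{\geq1})$
that comes from $H^m(A,\Omega^{\geq n})$. Let $\xi_r$ be the image of $\xi$ in
$H^m(A,\Omega^{[1,r]})$. Then $\xi_r=0$ for $r<n$. Also $\xi_n\neq0$, since otherwise
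$\varphi(e)$ would lie in $\Fil^{n+1}$. Consider the exact sequence
\[
H^{m-1}(X,\cO)\xrightarrow{\ \partial\ }H^m(X,\Omega^{\geq1})\longrightarrow H^m_{\dR}(X).
\]
The class $g^*\xi$ maps to $g^*\varphi(e)=\varphi(g^*e)=0$, so $g^*\xi=\partial\alpha$ for
some $\alpha$. The image of $\partial\alpha$ in $H^m(X,\Omega^{[1,r]})$ is $g^*\xi_r$. It is
zero for $r<n$. It is non-zero for $r=n$, because $\sigma^*g^*\xi_n=\xi_n|_Z\neq0$ by
Lemma~\ref{lem:A}(2). The theorem now follows from (S1).
\end{proof}

\section{Smooth projective varieties with a prescribed non-zero differential}

One more example is needed, for the row $j=0$, where only $d_1$ can be non-zero. It is
Mumford's surface, whose construction we recall.

\begin{proposition}[Mumford \cite{Mum61}]\label{prop:mumford}
Some smooth projective surface $S$ has a global $1$-form that is not closed.
\end{proposition}

\begin{proof}
Cover $\mathbb P^1\times\mathbb P^1$, with function field $k(x,y)$, by the four charts
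$U=\Spec k[s,t]$, where $s=x^{\pm1}$ and $t=y^{\pm1}$. On each of them we can write
$x\,dy=h_U\,dt/(st)^p$ with $h_U\in k[s,t]$. Choose a finite separable extension of $k(x,y)$
that contains, for each $U$, a root $z_U$ of the separable equation $z^p+(st)^pz=t$. Let $S$
be a projective resolution of singularities \cite{Lip78} of the normalization of
$\mathbb P^1\times\mathbb P^1$ in this field. The function $z_U$ is integral over $k[s,t]$, so
it is regular above $U$, and $dt=(st)^p\,dz_U$. Hence $x\,dy=h_U\,dz_U$ is regular above each
$U$. Its differential $dx\wedge dy$ is non-zero on $S$ by separability.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Every element of $E_n^{i,j}$ is represented by a class in $E_1^{i,j}$ on which
$d_1,\dots,d_{n-1}$ vanish. So we need only find a variety for which $d_n$ is non-zero on
$E_n^{i,j}$.

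First let $k=\overline{\mathbb F}_p$. Theorem~\ref{thm:column}, with $m=j+1$, settles all
cases with $i=0$. If $j=0$, then $n=1$ and $i\geq1$, and Proposition~\ref{prop:mumford}
settles $i=1$. It remains to pass from $(i,j)$ to $(i+1,j)$. Let $\theta$ be a non-zero
$1$-form on an elliptic curve $C$. The spectral sequence of $C$ degenerates at $E_1$. So if
$d_n(\beta)\neq0$ on $X$, then (S2) gives
$d_n(\beta\otimes\theta)=d_n(\beta)\otimes\theta\neq0$ on $X\times C$.

An example $X$ over $\overline{\mathbb F}_p$ has a model $X_0$ over a finite field $k_0$. Let
$R$ be the Weil restriction of $X_0$ from $k_0$ to $\mathbb F_p$. Over
$\overline{\mathbb F}_p$ it becomes a product of Galois conjugates of $X$, one of which is
$X$ itself. Thus $R$ is a smooth projective variety over $\mathbb F_p$, and
$d_n(\beta\otimes1)\neq0$ on $R_{\overline{\mathbb F}_p}$ by (S2). The spectral sequence
commutes with extension of the ground field. Hence $d_n$ is non-zero on $E_n^{i,j}(R)$, and
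therefore on $E_n^{i,j}(R_k)$ for every field $k$ of characteristic $p$.
\end{proof}

\begin{remark}
Cheng's examples for $(i,j)=(0,n-1)$ have dimension $n$. Although this is not part of
Theorem~\ref{thm:main}, it can be recovered: a standard weak Lefschetz argument cuts any
example down to dimension at most $i+j+1$.

Suppose that $\dim X=N+1$ with $N\geq i+j+1$. Smooth hypersurface sections $W\subset X$ exist
in every large degree, by Bertini's theorem, or by \cite{Poo04} if $k$ is finite. They are
geometrically connected. By Serre duality and Serre vanishing, we may assume that
$H^b(X,\Omega_X^a(-cW))=0$ for all $a$, all $b\leq N$ and all $c\geq1$. Then
$H^b(W,\Omega_X^a(-cW)|_W)=0$ for $b<N$ and $c\geq1$. Induction on $a$, using
\[
0\to\Omega_W^{a-1}(-(c+1)W)\to\Omega_X^a(-cW)|_W\to\Omega_W^a(-cW)\to0,
\]
gives $H^b(W,\Omega_W^a(-cW))=0$ for $a+b<N$ and $c\geq1$. The kernel of
$\Omega_X^a\to\Omega_W^a$ is an extension of $\Omega_W^{a-1}(-W)$ by $\Omega_X^a(-W)$, so its
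$H^b$ vanishes for $a+b\leq N$. Restriction to $W$ is therefore injective on
$H^{i+j+1}(X,\Omega^{[i+1,i+r]})$ for every $r$. By (S1), the pair $(W,\beta|_W)$ is again an
example, and we can repeat.
\end{remark}

\begin{thebibliography}{Mum61}

\bibitem[ABM21]{ABM21}
B.~Antieau, B.~Bhatt and A.~Mathew,
\textit{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$},
Forum Math. Sigma 9 (2021), e49.

\bibitem[Bha12]{Bha12}
B.~Bhatt, \textit{Derived splinters in positive characteristic},
Compos. Math. 148 (2012), 1757--1786.

\bibitem[BR14]{BR14}
L.~Bigalke and S.~Rollenske,
\textit{Erratum to: The Fr\"olicher spectral sequence can be arbitrarily non-degenerate},
Math. Ann. 358 (2014), 1119--1123; arXiv:0709.0481.

\bibitem[Che26]{Che26}
K.~Cheng, \textit{The Hodge-to-de Rham spectral sequence can be arbitrarily non-degenerate
in positive characteristic}, preprint (2026), arXiv:2610.35243.

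\bibitem[DI87]{DI87}
P.~Deligne and L.~Illusie,
\textit{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham},
Invent. Math. 89 (1987), 247--270.

\bibitem[HH92]{HH92}
M.~Hochster and C.~Huneke,
\textit{Infinite integral extensions and big Cohen--Macaulay algebras},
Ann. of Math. 135 (1992), 53--89.

\bibitem[HL07]{HL07}
C.~Huneke and G.~Lyubeznik, \textit{Absolute integral closure in positive characteristic},
Adv. Math. 210 (2007), 498--504.

\bibitem[KA79]{KA79}
S.~Kleiman and A.~Altman,
\textit{Bertini theorems for hypersurface sections containing a subscheme},
Comm. Algebra 7 (1979), 775--790.

\bibitem[Lip78]{Lip78}
J.~Lipman, \textit{Desingularization of two-dimensional schemes},
Ann. of Math. 107 (1978), 151--207.

\bibitem[Mum61]{Mum61}
D.~Mumford, \textit{Pathologies of modular algebraic surfaces},
Amer. J. Math. 83 (1961), 339--342.

\bibitem[Pet]{MO}
A.~Petrov, MathOverflow question 259618, as cited in \cite{Che26}.

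\bibitem[Poo04]{Poo04}
B.~Poonen, \textit{Bertini theorems over finite fields},
Ann. of Math. 160 (2004), 1099--1127.

\bibitem[SS12]{SS12}
A.~Sannai and A.~K.~Singh,
\textit{Galois extensions, plus closure, and maps on local cohomology},
Adv. Math. 229 (2012), 1847--1861.

\end{thebibliography}

\end{document}
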